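# A Short Proof of the Quantifier Localization Rules for Dependency Quantified Boolean Formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantifier localization simplifies a dependency quantified Boolean formula (DQBF) by moving quantifiers inward. Ge-Ernst, Scholl, Síč, and Wimmer justified it by a theorem with twelve transformation rules and by further theorems on applying the rules to subformulas. We give one short proof of the rules in both settings. By distributivity, everything around a subformula acts on it as a single extra disjunct. The rules for universal quantifiers then follow by substitution, and those for existential quantifiers from one lemma that merges two Skolem functions. The proof also weakens the side condition for distributing an existential quantifier over a disjunction.

## 1. Introduction

Many questions in verification and synthesis can be handed to a solver for propositional satisfiability or for quantified Boolean formulas (QBFs). When several components must act on different partial views of the input, the linear quantifier prefix of a QBF is too restrictive. *Dependency quantified Boolean formulas* (DQBFs) state for each existential variable which universal variables it may read, in the manner of Henkin quantifiers [7]. Their satisfiability problem is NEXPTIME-complete [10].

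Moving quantifiers inward is an established simplification for QBFs [2]. For DQBFs it needs more care. The formula

$$\forall x\,\exists y(\emptyset):\bigl((x\land y)\lor(\neg x\land\neg y)\bigr)$$

from [5] is unsatisfiable, since no constant equals $x$. If each disjunct receives its own copy of $\exists y(\emptyset)$, the copies can take the values $1$ and $0$, and the formula becomes satisfiable. The same step is sound when $\forall x$ is absent. So the soundness of a rule depends on where it is applied.

Localization for DQBFs was first considered by Balabanov, Chiang, and Jiang [1]. Ge-Ernst, Scholl, Síč, and Wimmer [5], extending [6], refuted two rules proposed there, defined a semantics for non-prenex DQBFs, and proved twelve rules [5, Theorem 3]. They then determined conditions under which the rules may be applied to subformulas [5, Theorems 4–10].¹ Localization is used in the solvers HQS [5] and DQBDD [12]. Related rules for independence-friendly logic appear in [3].

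The proofs in [5] are the simplest complete ones known to us. They use a recursive characterization of the semantics, a monotonicity lemma, and Jiang's quantifier elimination by composition [9]. Several rules are proved twice, once for whole formulas and once for subformulas. The hardest rule needs a proof by contradiction with four cases, one of which contains a second such proof.

In this paper we prove all twelve rules at an arbitrary position of a formula, using two elementary lemmas and no external result. The first lemma turns the surroundings of a subformula into one extra disjunct. The second merges two Skolem functions into one, and covers both the elimination and the distribution of existential quantifiers.

The ingredients have precedents. Describing a context by the assignments on which a subformula has to hold is the idea of Hodges' semantics [8]. The argument for the second lemma is the familiar one behind propositional Craig interpolation [4] and Rabe's fork extension [11]. The Skolem functions we construct are those of [5] and, for existential elimination, of [9]. Our contribution is the common reduction, which makes each of them checkable in a few lines.

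Section 2 fixes notation. Section 3 states and proves the rules and derives the theorems of [5]. Section 4 shows what the weaker side condition gains, and Section 5 concludes.

¹ We count the theorems of [5] in their order of appearance in the extended arXiv version.

## 2. Preliminaries

Let $V$ be a finite set of Boolean variables. We identify quantifier-free formulas with the Boolean functions over $V$ that they define. The *support* $\operatorname{supp}(f)$ is the set of variables on which $f$ depends. We write $\vDash f$ if $f$ is constantly $1$, and $f[g/x]$ for the result of substituting $g$ for $x$ in $f$.

We use two facts about Boolean functions $A,f,g$.

- **(P1)** $\vDash A\lor(f\land g)$ iff $\vDash A\lor f$ and $\vDash A\lor g$.
- **(P2)** If $x\notin\operatorname{supp}(A)$ and $\vDash A\lor f$, then $\vDash A\lor f[g/x]$.

The first is distributivity. The second holds because substitution preserves tautologies.

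## 3. Localization in Non-Prenex DQBFs

### 3.1. Syntax and Semantics

**Definition 1 (Syntax).** Formulas are built from the constants $0,1$ and the literals $v,\neg v$ with $v\in V$, using $\land$, $\lor$, $\forall x$, and $\exists y(D_y)$. Here $D_y\subseteq V$ is the *dependency set* of $y$. A formula is a *DQBF* if:

- **(W1)** no variable is bound twice;
- **(W2)** a bound variable appears in literals and dependency sets only within the scope of its quantifier;
- **(W3)** no dependency set contains an existentially bound variable.

Variables of $V$ that are not bound are *free*.

This is the grammar of [5] written as three global conditions, with constants admitted. Each production of that grammar preserves (W1)–(W3). Conversely, the conditions pass to subformulas and imply the premises of the productions.

The *matrix* $M(\varphi)$ is $\varphi$ with all quantifiers erased, and $\operatorname{var}(\varphi)$ is the set of variables that have a literal in $\varphi$. The formula $\varphi^{-x}$ is $\varphi$ with $x$ deleted from all dependency sets. A renaming $\varphi[x'/x]$ also acts on dependency sets.

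For a DQBF $\psi$ whose set of universal variables is $U$, put

$$\Delta(v)=\begin{cases}\{v\}&\text{if $v$ is universal in $\psi$,}\\ D_v\cap U&\text{if $v$ is existential in $\psi$,}\\ \emptyset&\text{if $v$ is free in $\psi$,}\end{cases}\qquad\quad \Delta(\varphi)=\bigcup_{v\in\operatorname{var}(\varphi)}\Delta(v).$$

**Definition 2 (Semantics [5]).** A *candidate* $s$ for $\psi$ assigns to each $v\in V\setminus U$ a Boolean function $s(v)$ with support in $\Delta(v)$. We write $s(\varphi)$ for the result of substituting these functions into $M(\varphi)$. The *Skolem functions* of $\psi$ are the elements of

$$[\![\psi]\!]=\{s \;:\; s\text{ is a candidate for }\psi\text{ and }\vDash s(\psi)\}.$$

Two DQBFs are *equivalent* ($\equiv$) if these sets are equal. They are *equisatisfiable* ($\approx$) if both sets are empty or both are nonempty.

Note that $\operatorname{supp}(s(\varphi))\subseteq\Delta(\varphi)$, and that $[\![\psi]\!]$ is determined by $U$, $\Delta$, and $M(\psi)$.

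### 3.2. Equivalent and Equisatisfiable Replacements

Fix an occurrence $\chi$ of a subformula of $\psi$. The rest of $\psi$ is its *context*.

**Definition 3 (Side formula).** At each disjunction strictly above $\chi$, take the operand that does not contain $\chi$. The *side formula* $\sigma$ is the disjunction of the matrices of these operands. If there are none, $\sigma=0$.

**Theorem 1.** *Let $\psi$ be a DQBF over $V$, let $\circ\in\{\land,\lor\}$, and let $x',y'\in V$ appear nowhere in $\psi$. Obtain $\psi'$ by replacing one occurrence of $\chi$ by $\chi'$ according to a row of the table. If the condition of that row holds, with $\Delta$ computed in $\psi$, then $\psi$ and $\psi'$ stand in the indicated relation.*

| | $\chi$ | $\chi'$ | Relation | Condition |
|---|---|---|---|---|
| (a) | $\exists y(D_y):\varphi$ | $\varphi$ | $\equiv$ | $\Delta(y)=\emptyset$ |
| (a′) | $\exists y(D_y):\varphi$ | $\varphi$ | $\approx$ | $y\notin\operatorname{var}(\varphi)$ |
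| (b) | $\forall x:\varphi$ | $\varphi^{-x}$ | $\approx$ | $x\notin\operatorname{var}(\varphi)$ |
| (c) | $\forall x:\varphi$ | $\varphi[0/x]\land\varphi[1/x]$ | $\equiv$ | $\varphi$ quantifier-free |
| (d) | $\exists y(D_y):\varphi$ | $\varphi[0/y]\lor\varphi[1/y]$ | $\approx$ | $\varphi$ quantifier-free, $\Delta(\varphi)\subseteq D_y$ |
| (e) | $\forall x:(\varphi_1\land\varphi_2)$ | $(\forall x:\varphi_1)\land(\forall x':\varphi_2[x'/x])$ | $\approx$ | none |
| (f) | $\forall x:(\varphi_1\land\varphi_2)$ | $\varphi_1^{-x}\land(\forall x:\varphi_2)$ | $\approx$ | $x\notin\operatorname{var}(\varphi_1)$ |
| (g) | $\forall x:(\varphi_1\circ\varphi_2)$ | $\varphi_1\circ(\forall x:\varphi_2)$ | $\equiv$ | $x$ in no literal or dependency set of $\varphi_1$ |
| (h) | $\exists y(D_y):(\varphi_1\lor\varphi_2)$ | $(\exists y(D_y):\varphi_1)\lor(\exists y'(D_y):\varphi_2[y'/y])$ | $\approx$ | (H) below |
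| (i) | $\exists y(D_y):(\varphi_1\circ\varphi_2)$ | $\varphi_1\circ(\exists y(D_y):\varphi_2)$ | $\equiv$ | $y\notin\operatorname{var}(\varphi_1)$ |
| (j) | $\exists y_1(D_{y_1})\,\exists y_2(D_{y_2}):\varphi$ | $\exists y_2(D_{y_2})\,\exists y_1(D_{y_1}):\varphi$ | $\equiv$ | none |
| (k) | $\forall x_1\forall x_2:\varphi$ | $\forall x_2\forall x_1:\varphi$ | $\equiv$ | none |
| (l) | $\forall x\,\exists y(D_y):\varphi$ | $\exists y(D_y)\,\forall x:\varphi$ | $\equiv$ | $x\notin D_y$ |

*The condition for rule (h) is*

$$\Delta(\varphi_1)\cap\Delta(\sigma\lor\varphi_2)\subseteq D_y\qquad\text{or}\qquad\Delta(\varphi_2)\cap\Delta(\sigma\lor\varphi_1)\subseteq D_y.\tag{H}$$

In every row, $\psi'$ again satisfies (W1)–(W3): nothing is bound twice, and the conditions keep each bound variable within its scope. In rule (c), $x$ becomes a free variable without occurrences. We discard its irrelevant value before comparing Skolem functions, as [5] does tacitly.

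**Example 1 (from [5]).** Condition (H) cannot ignore $\sigma$. The formula

$$\forall x_1\forall x_2:\Bigl((\neg x_1\land\neg x_2)\lor\exists y(\emptyset):\bigl((x_1\land y)\lor(x_2\land\neg y)\bigr)\Bigr)$$

is unsatisfiable, but after splitting $y$ it is satisfied by $y=1$, $y'=0$. Here $\Delta(\varphi_1)=\{x_1\}$ and $\Delta(\varphi_2)=\{x_2\}$ are disjoint, but both meet $\Delta(\sigma)=\{x_1,x_2\}$.

The proof of Theorem 1 rests on two lemmas.

**Lemma 1 (Contexts).** *There is a quantifier-free formula $\gamma$, determined by the context of $\chi$ and built from its literals and from constants, such that, as Boolean functions,*

$$M(\psi)=\gamma\land\bigl(\sigma\lor M(\chi)\bigr).$$

*Proof.* Put $m=M(\chi)$ and walk from $\chi$ to the root, starting with $\gamma=1$ and $\sigma=0$. Passing a quantifier changes nothing. At a connective whose other operand has matrix $\rho$, use

$$\begin{aligned}\rho\land\bigl(\gamma\land(\sigma\lor m)\bigr)&=(\rho\land\gamma)\land(\sigma\lor m),\\ \rho\lor\bigl(\gamma\land(\sigma\lor m)\bigr)&=(\rho\lor\gamma)\land\bigl((\rho\lor\sigma)\lor m\bigr).\qquad\square\end{aligned}$$

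**Lemma 2 (Merging).** *Let $P,Q,f_1,f_2$ be Boolean functions, where $f_1$ and $f_2$ have support in a set $D$. Suppose that $\vDash P[f_1/y]\lor Q[f_2/y]$ and that the supports of these two disjuncts meet only within $D$. Then $\vDash P[f/y]\lor Q[f/y]$ for some $f$ with support in $D$.*

*Proof.* Fix an assignment $d$ to $D$. Under $d$ the two disjuncts have disjoint supports. One of them is therefore constantly $1$, since otherwise two falsifying assignments would combine to falsify the disjunction. Put $f(d)=f_1(d)$ if the first disjunct is constantly $1$ under $d$, and $f(d)=f_2(d)$ otherwise. The selected disjunct is still constantly $1$ under $d$ when $f$ is used. $\square$

*Proof of Theorem 1.* Rules (a), (g), and (i)–(l) change none of $U$, $\Delta$, and $M(\psi)$, so they are equivalences. Rule (a′) changes only $\Delta(y)$, which is irrelevant because $y$ does not occur in the matrix.

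For the other rules, call a variable *inner* if it is bound in $\chi$ or in $\chi'$, and *outer* otherwise. By (W1) and (W2), no inner variable appears in the common context of $\chi$ and $\chi'$. Hence each outer variable has the same type and the same set $\Delta(v)$ in $\psi$ and $\psi'$, and this set contains only outer variables.

Fix admissible functions for all non-universal outer variables. They turn $\gamma$ and $\sigma$ into functions $G$ and $A$ that *depend on no inner variable*. Let $s$ and $s'$ range over the candidates for $\psi$ and $\psi'$ that extend this choice. By Lemma 1,

$$s(\psi)=G\land\bigl(A\lor s(\chi)\bigr),\qquad s'(\psi')=G\land\bigl(A\lor s'(\chi')\bigr).$$

For equisatisfiability it therefore suffices to show

$$\vDash A\lor s(\chi)\ \text{ for some }s\quad\Longleftrightarrow\quad\vDash A\lor s'(\chi')\ \text{ for some }s'.\tag{$*$}$$

Only the functions of inner existential variables remain to be chosen, because an inner variable that is free in one of the two formulas does not occur in it. Functions not mentioned below are carried over unchanged.

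**Rule (b).** For "$\Leftarrow$", keep all functions. For "$\Rightarrow$", put $s'(v)=s(v)[0/x]$ for the existential variables $v$ bound in $\varphi$. The variable $x$ enters $s(\varphi)$ only through these functions. So $s'(\chi')=s(\varphi)[0/x]$, and (P2) applies.

**Rule (f).** By (P1), each side of $(*)$ splits into one requirement for $\varphi_1$ and one for $\varphi_2$. Apply the argument for (b) to the first. It changes only functions of variables bound in $\varphi_1$, and these variables do not occur in $\varphi_2$.

**Rule (c).** There are no inner existential variables. Since $A$ does not depend on $x$, we have $\vDash A\lor s(\varphi)$ iff $\vDash A\lor s(\varphi)[c/x]$ for both $c\in\{0,1\}$. By (P1), this is $\vDash A\lor s'(\chi')$. Thus the same candidates are Skolem functions, and $\psi\equiv\psi'$.

**Rule (e).** Put $s'(v)=s(v)[x'/x]$ for the existential variables $v$ bound in $\varphi_2$. This is a bijection between the choices on the two sides, and $s'(\chi')=s(\varphi_1)\land s(\varphi_2)[x'/x]$. Applying (P2) in both directions shows that $\vDash A\lor s(\varphi_2)$ iff $\vDash A\lor s(\varphi_2)[x'/x]$. Now (P1) gives $(*)$.

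**Rule (d).** Let $P$ be $\varphi$ with the fixed functions inserted and $y$ left in place. Then $s(\chi)=P[s(y)/y]$ and $s'(\chi')=P[0/y]\lor P[1/y]$. The first is pointwise at most the second, which gives "$\Rightarrow$".

For "$\Leftarrow$", put $Q=A\lor P$, so that $\vDash P[1/y]\lor Q[0/y]$. The first disjunct has support in $\Delta(\varphi)\subseteq D_y\cap U=\Delta(y)$. Lemma 2 with $D=\Delta(y)$ gives $f$ with $\vDash A\lor P[f/y]$. Take $s(y)=f$.

**Rule (h).** For "$\Rightarrow$", put $s'(y)=s'(y')=s(y)$.

For "$\Leftarrow$", assume by symmetry the first alternative of (H). Let $P$ and $Q$ be $M(\varphi_1)$ and $\sigma\lor M(\varphi_2)$ with $s'(v)$ inserted for every non-universal $v\ne y$. Then

$$A\lor s'(\chi')=P[s'(y)/y]\lor Q[s'(y')/y].$$

Both $s'(y)$ and $s'(y')$ have support in $\Delta(y)$. So the two disjuncts on the right have supports in $\Delta(\varphi_1)$ and $\Delta(\sigma\lor\varphi_2)$, which by (H) meet only within $\Delta(y)$. Lemma 2 with $D=\Delta(y)$ gives $f$ with $\vDash P[f/y]\lor Q[f/y]$. For $s(y)=f$, this says $\vDash A\lor s(\chi)$. $\square$

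### 3.3. Deriving Theorems 3 and 5–10 of [5]

The main theorem of [5] concerns whole formulas. It has rules (a)–(l), but without the conditions that involve $\Delta$.

**Corollary 1 ([5, Theorem 3]).** *If $\chi=\psi$, then rules (a) and (h) hold unconditionally, rule (d) holds for every quantifier-free $\varphi$, and the other rules hold as listed.*

*Proof.* In (a), (d), and (h), all universal variables are bound below $\exists y$, so $\Delta(y)=\emptyset$ by (W2). This settles (a). In (d), $U=\emptyset$ and hence $\Delta(\varphi)=\emptyset$. In (h), $\sigma=0$, and by (W2) each $\Delta(\varphi_i)$ consists of variables bound in $\varphi_i$. These two sets are disjoint by (W1), so (H) holds. $\square$

For subformulas, Theorems 5, 6, 8, and 9 of [5] are exactly rules (a′), (b), (e), and (f). Theorem 4 of [5] serves to lift rules (c), (g), and (i)–(l) to subformulas, and we have obtained these liftings directly. Two statements remain.

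**Corollary 2 ([5, Theorem 7]).** *Rule (d) preserves satisfiability and unsatisfiability if $\varphi$ is quantifier-free and each of its variables $v$ lies in $D_y$, is free in $\psi$, or is existential with $D_v\subseteq D_y$.*

*Proof.* In each case $\Delta(v)\subseteq D_y$. The first case uses (W3). $\square$

**Corollary 3 ([5, Theorem 10]).** *In rule (h), let $O_i$ consist of the universal variables outside $D_y$ that occur in $\varphi_i$ or in the dependency set of an existential variable occurring in $\varphi_i$. Let $O$ consist of the universal variables that occur outside $\chi$, including in dependency sets. If $O_1\cap O_2=\emptyset$ and at least one of $O_1,O_2$ is disjoint from $O$, then $\psi\approx\psi'$.*

*Proof.* We have $\Delta(\varphi_i)\setminus D_y\subseteq O_i$ and $\Delta(\sigma)\subseteq O$. Hence (H) holds. $\square$

## 4. Taking Advantage of the Weaker Side Condition

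Corollary 3 inspects the entire context of $\chi$, whereas (H) inspects only the side formula. Operands of conjunctions above $\chi$ never obstruct rule (h), which permits additional eliminations.

**Example 2.** Let $\rho$ be any quantifier-free formula in $x_1,x_2,z_1,z_2$, and let $\leftrightarrow$ abbreviate its negation normal form. Consider

$$\forall x_1\forall x_2\,\exists z_1(x_1)\,\exists z_2(x_2):\Bigl(\rho\land\exists y(\emptyset):\bigl(((z_1\leftrightarrow x_1)\land y)\lor((z_2\leftrightarrow x_2)\land\neg y)\bigr)\Bigr).$$

Rule (d) does not apply to $y$. Neither does Corollary 3, since $O_i=\{x_i\}$ and $O=\{x_1,x_2\}$. However, $\sigma=0$ and $\Delta(\varphi_i)=\{x_i\}$, so (H) holds. After the split, rule (i) moves the two quantifiers onto their literals and rule (d) removes them. The matrix simplifies to

$$\rho\land\bigl((z_1\leftrightarrow x_1)\lor(z_2\leftrightarrow x_2)\bigr).$$

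## 5. Conclusions

The localization rules of [5], for whole formulas and for subformulas, follow from distributivity, substitution, and one merging lemma. The proof also shows that only the alternatives offered by enclosing disjunctions matter when an existential quantifier is split. We have not implemented the weaker test, and its effect on solver performance remains to be measured.
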